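\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lad}{\mathfrak{l}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Gr}{\mathcal{R}}
\newcommand{\Sub}{\mathcal{S}}
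\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\Comp}{\mathfrak{C}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\cl}[1]{\langle#1\rangle}

\begin{document}

\title[The Lapid--M\'{\i}nguez criterion for $\square$-irreducibility]
{A short proof of the Lapid--M\'{\i}nguez criterion for $\square$-irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an irreducible representation $\pi$ of $\GL_n$ over a non-archimedean local field whose multisegment is regular.
Lapid and M\'{\i}nguez showed that the irreducibility of $\pi\times\pi$ is equivalent to a smoothness condition on a Schubert variety,
to an open orbit condition, and to a pattern avoidance condition. We give a short proof of their theorem.
The new tool is a biderivation of the Grothendieck ring, defined by the cokernels of normalized intertwining operators.
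If $\pi\times\pi$ is irreducible, then the derivation attached to the logarithm of $\pi$ has integer eigenvalues,
and this forces the relevant Kazhdan--Lusztig polynomials to be $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field and write $\times$ for normalized parabolic induction.
An irreducible smooth complex representation $\pi$ of $\GL_n(F)$ is called \emph{$\square$-irreducible} if $\pi\times\pi$ is irreducible.
Leclerc discovered that this property can fail \cite{Lec}.
For representations with regular Zelevinsky parameters, Lapid and M\'{\i}nguez determined exactly when it holds \cite{LM18}.
The aim of this paper is to give a short proof of their result.

Two kinds of varieties enter the statement.
A multisegment $\m=[a_1,b_1]+\dots+[a_k,b_k]$, with integers $a_i\le b_i$, determines an irreducible representation $Z(\m)$.
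It also determines a graded complex vector space $V_\m$, with a basis $v^i_n$ ($a_i\le n\le b_i$, $\deg v^i_n=n$),
and the operator $A_\m:v^i_n\mapsto v^i_{n+1}$. (We put $v^i_n=0$ for $n>b_i$.)
Let $\GL(V_\m)$ be the group of graded automorphisms of $V_\m$.
The first variety, $\Comp_\m$, is the closure of the set of pairs $(A,B)$ of commuting operators on $V_\m$, of degrees $1$ and $-1$,
such that $A$ is $\GL(V_\m)$-conjugate to $A_\m$.
Following Geiss--Leclerc--Schr\"oer \cite{GLS}, it was conjectured in \cite{LM18} that $Z(\m)$ is $\square$-irreducible
exactly when $\Comp_\m$ contains an open orbit.
The varieties of the second kind are the Schubert varieties $X_\sigma$, $\sigma\in S_k$.
We write $C_\sigma$ for the open cell of $X_\sigma$, $\ell(\sigma)$ for its dimension, $\le$ for the Bruhat order
and $P_{\tau,\sigma}$ for the Kazhdan--Lusztig polynomials.

\begin{theorem}[{\cite[Theorem 1.2]{LM18}}] \label{thm: main}
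Suppose that $\m$ is \emph{regular}: the $a_i$ are distinct and $b_1>\dots>b_k$.
Define $\sigma,\sigma_0\in S_k$ by $a_{\sigma(1)}<\dots<a_{\sigma(k)}$ and by the recursion
\[
\sigma_0^{-1}(i)=\max\{j\le x_i:j\notin\sigma_0^{-1}(\{i+1,\dots,k\})\},\qquad x_i=\#\{j:a_j\le b_i+1\}.
\]
Then $\sigma_0\le\sigma$, and any one of the statements below implies all the others.
\begin{enumerate}
\item \label{c: sq} $Z(\m)$ is $\square$-irreducible.
\item \label{c: real} For large $N$, the simple $U_q(\widehat{\mathfrak{sl}}_N)$-module $L_N$ with monomial
$\prod_iY_{b_i-a_i+1,q^{a_i+b_i}}$ has a simple tensor square. Here $q\in\C^*$ is not a root of unity.
\item \label{c: GLS} $\GL(V_\m)$ has an open orbit on $\Comp_\m$.
\item \label{c: sm}
\begin{enumerate}
\item \label{c: smooth} $X_\sigma$ is smooth along $C_{\sigma_0}$.
\item $X_\sigma$ is rationally smooth along $C_{\sigma_0}$.
\item \label{c: count} Exactly $\ell(\sigma)$ transpositions $t$ satisfy $\sigma_0t\le\sigma$.
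\item $P_{\sigma_0,\sigma}=1$.
\item \label{c: KL} $P_{\tau,\sigma}=1$ for all $\tau$ in the Bruhat interval $[\sigma_0,\sigma]$.
\end{enumerate}
\item \label{c: det} The class of $Z(\m)$ in the Grothendieck group is
\[
\sum_{\tau\in[\sigma_0,\sigma]}\sgn(\sigma\tau)\ Z([a_{\sigma(1)},b_{\tau(1)}])\times\dots\times Z([a_{\sigma(k)},b_{\tau(k)}]).
\]
\item \label{c: pat} No sub-multisegment $[a'_1,b'_1]+\dots+[a'_r,b'_r]$ of $\m$, with $r\ge4$ and $b'_1>\dots>b'_r$, satisfies
\begin{equation} \label{eq: 4231}
a'_{i+1}<a'_i\le b'_{i+1}+1\ \ (3\le i<r),\quad a'_3<a'_1\le b'_3+1,\quad a'_r<a'_2<a'_{r-1}
\end{equation}
or
\begin{equation} \label{eq: 3412}
a'_{i+1}<a'_i\le b'_{i+1}+1\ \ (4\le i<r),\quad a'_4<a'_2\le b'_4+1,\quad a'_3<a'_r<a'_1<a'_l.
\end{equation}
Here $l$ is $2$ for $r=4$, and $r-1$ for $r>4$.
\end{enumerate}
\end{theorem}

The five parts of \eqref{c: sm} are equivalent for every pair $\sigma_0\le\sigma$ in $S_k$ \cite{KL79, Deo}.
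The equivalences \eqref{c: sq}$\iff$\eqref{c: real} and \eqref{c: KL}$\iff$\eqref{c: det} are direct consequences of classical results,
recalled in \S\ref{sec: class}.
So the substance of the theorem is that \eqref{c: sq}, \eqref{c: GLS}, \eqref{c: sm} and \eqref{c: pat} are equivalent.

In \cite{LM18} the hardest step is to show that $Z(\m)$ is not $\square$-irreducible when \eqref{c: pat} fails.
The minimal counterexamples to \eqref{c: pat} are classified and reduced to three infinite families,
and for each family a second constituent of the square is found by a long computation of socles.
The link between \eqref{c: sm} and \eqref{c: pat} is taken from the description of the singular loci of Schubert varieties (see e.g.\ \cite{BW}).

Parts of the theorem have recently been reproved and extended.
Lapid \cite[Appendix A]{Lap} and Lapid--Shusterman \cite{LS} simplified the proof of \eqref{c: GLS}$\iff$\eqref{c: pat}
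for the multisegments attached to permutations (where $\sigma_0$ is the identity), the latter by means of a general heredity theorem for \eqref{c: GLS}.
Lapid--M\'{\i}nguez \cite{LM26} proved \eqref{c: sq}$\iff$\eqref{c: GLS} for all multisegments without repeated segments, by deleting one segment at a time.
Their proof rests on the simplicity of socles \cite{KKKO15}, on the Aizenbud--Lapid product of irreducible components,
and on earlier socle formulas for ladder representations.
Droschl \cite{Dro} proved \eqref{c: GLS}$\implies$\eqref{c: sq} for every multisegment, using vanishing cycles.

The proof given here is confined to the regular case, and it uses none of the results just listed.
From representation theory it needs the Zelevinsky classification, the Kazhdan--Lusztig character formula
(which is needed for \eqref{c: det} in any case) and the formal properties of intertwining operators.

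The main novelty is a direct passage from \eqref{c: sq} to \eqref{c: KL}, in which patterns play no role.
The cokernels of normalized intertwining operators define a biderivation $\{\cdot,\cdot\}$ of the Grothendieck ring.
This is a polynomial ring, and on its generators the bracket is given by $2\times2$ minors.
If $f$ is the class of a $\square$-irreducible representation, then the derivation $f^{-1}\{\cdot,f\}$ is diagonalizable with integer eigenvalues.
On the other hand, linearizing it at a permutation matrix $\tau$ produces an eigenvalue in
\[
\Z+P_{\tau t,\sigma}(1)/P_{\tau,\sigma}(1)
\]
for each transposition $t$ with $\sigma_0\le\tau<\tau t\le\sigma$. Descending from $P_{\sigma,\sigma}=1$ we get \eqref{c: KL}.
The remaining implications come from counting the edges of a Hasse diagram, and from an induction which removes a single segment.

The bracket is a sum of Jantzen type \cite{Jan}. It may be regarded as a first order counterpart of the monoidal Jantzen filtrations
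of Fujita--Hernandez \cite{FH}, although we do not use their theory.
The integrality of the eigenvalues comes from an inequality of Kang--Kashiwara--Kim--Oh \cite{KKKO18}, whose short proof is included.
Other borrowed ideas are credited where they occur.

The paper is arranged as follows. After the reminders of \S\ref{sec: class}, the bracket is constructed in \S\ref{sec: bracket}.
Conditions \eqref{c: pat}, \eqref{c: GLS} and \eqref{c: sm} are studied in \S\ref{sec: comb}, \S\ref{sec: GLS} and \S\ref{sec: smooth} respectively.
We prove \eqref{c: pat}$\implies$\eqref{c: sq} in \S\ref{sec: suff} and \eqref{c: sq}$\implies$\eqref{c: KL} in \S\ref{sec: end}.

\subsection*{Notation}
A segment is a set of integers $[a,b]$ with $a\le b$, and $Z([a,b])$ is the character $\abs{\det}^{(a+b)/2}$ of $\GL_{b-a+1}(F)$.
It is a subrepresentation of $\abs{\cdot}^a\times\dots\times\abs{\cdot}^b$.
In formulas we also allow the empty set $[a,a-1]$, to which we attach the trivial representation of $\GL_0(F)$.
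We write $[a,b]\prec[a',b']$ (``precedes'') if $a<a'\le b+1\le b'$. Two segments are \emph{linked} if one precedes the other.
The reflection $[a,b]\mapsto[-b,-a]$ reverses $\prec$ and defines an involution $\m\mapsto\m^\vee$ of multisegments.

\section{Classification} \label{sec: class}

\subsection{}
Let $\Sub$ be the class of non-zero subquotients of the representations $\abs{\cdot}^{i_1}\times\dots\times\abs{\cdot}^{i_n}$,
where $n\ge0$ and $i_1,\dots,i_n\in\Z$. Such a subquotient $\pi$ determines the multiset $\supp\pi=\{i_1,\dots,i_n\}$.
Let $\Gr$ be the Grothendieck ring of the finite length representations whose irreducible subquotients lie in $\Sub$.
We write $\cl{\pi}$ for the class of $\pi$, and $z_\Delta=\cl{Z(\Delta)}$.
We use the following facts from \cite{Zel}; the last one goes back to \cite{GK}.
\begin{enumerate}[label=(Z\arabic*)]
\item \label{Z1} If $\m=\Delta_1+\dots+\Delta_k$ is listed so that $\Delta_i\not\prec\Delta_j$ for $i<j$, then
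$\zeta(\m)=Z(\Delta_1)\times\dots\times Z(\Delta_k)$ does not depend on the listing.
Its socle $Z(\m)$ is irreducible and has multiplicity one in $\zeta(\m)$.
The contragredient of $Z(\m)$ is $Z(\m^\vee)$, and $Z(\m+\n)$ is a subquotient of $Z(\m)\times Z(\n)$.
\item \label{Z2} $\Gr$ is the polynomial ring over $\Z$ in the $z_\Delta$.
\item \label{Z3} If $\Delta$ and $\Delta'$ are not linked, then $Z(\Delta)\times Z(\Delta')$ is irreducible.
If $\Delta\prec\Delta'$, then it has two distinct constituents: its socle $Z(\Delta\cup\Delta')\times Z(\Delta\cap\Delta')$, and $Z(\Delta+\Delta')$.
\item \label{Z4} There is an exact contravariant involution $\pi\mapsto\pi^*$ of the finite length representations
such that $(\pi_1\times\pi_2)^*\simeq\pi_2^*\times\pi_1^*$, and $\pi^*\simeq\pi$ for irreducible $\pi$.
\end{enumerate}

\subsection{}
Let $\m$ and $\sigma$ be as in Theorem \ref{thm: main} and put $\alpha_j=a_{\sigma(j)}$, so that $\alpha_1<\dots<\alpha_k$.
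Call $\tau\in S_k$ \emph{admissible} if $\alpha_j\le b_{\tau(j)}+1$ for all $j$. For instance, $\sigma$ is admissible.
The Kazhdan--Lusztig character formula (\cite{CG, AS}; see \cite{Hen} for this form) reads
\begin{equation} \label{eq: KL}
\cl{Z(\m)}=\sum_{\tau\le\sigma\text{ admissible}}\sgn(\sigma\tau)\,P_{\tau,\sigma}(1)\prod_{j=1}^kz_{[\alpha_j,b_{\tau(j)}]}.
\end{equation}
Since $\m$ is regular, different $\tau$ give different monomials.
Recall also that for $\tau\le\sigma$ the polynomial $P_{\tau,\sigma}$ has constant term $1$ and non-negative integer coefficients \cite{KL79, KL80}.

\subsection{} \label{sec: transfer}
Whether $Z(\m)$ is $\square$-irreducible depends only on the ring $\Gr$ together with its basis $\{\cl{Z(\n)}\}$.
The same based ring arises from the affine Hecke algebras of type $A$ at any parameter which is not a root of unity \cite{CG}.
This has two standard consequences.

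First, for $N>2\sum_i(b_i-a_i+1)$ the Schur--Weyl functor of \cite{CP} is an equivalence in the relevant degrees.
It takes induction to tensor product and the simple module labelled by $\m$ to $L_N$. Hence \eqref{c: sq}$\iff$\eqref{c: real}.

Second, the same based ring arises from the cuspidal line of any supercuspidal representation of a general linear group
over a local non-archimedean division algebra \cite{BK, SS, Hei}, and products of irreducible representations from distinct lines are irreducible.
So Theorem \ref{thm: main} also gives the version for arbitrary supercuspidal support in \cite[Theorem 7.1]{LM18},
where \eqref{c: count} appears under the name ``balanced''.

\section{A bracket on the Grothendieck ring} \label{sec: bracket}

\subsection{}
For $\pi,\pi'\in\Sub$ let $M_{\pi,\pi'}(s):\pi\abs{\det}^s\times\pi'\rightarrow\pi'\times\pi\abs{\det}^s$
be the standard intertwining operator \cite[\S IV]{Wal}, for the measure which gives the integral matrices volume one.
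We realize induced representations by restriction to the standard maximal compact subgroup, so that their spaces do not depend on $s$.
Let $q_F$ be the size of the residue field, $L(s)=(1-q_F^{-s})^{-1}$, and
\[
\NN_{\pi,\pi'}(s)=\prod_{i\in\supp\pi}\ \prod_{j\in\supp\pi'}\frac{L(s+i-j+1)}{L(s+i-j)}\cdot M_{\pi,\pi'}(s).
\]
Let $d(\pi,\pi')\in\Z$ be the least $n$ such that $s^n\NN_{\pi,\pi'}(s)$ is holomorphic at $0$,
and let $\rr_{\pi,\pi'}:\pi\times\pi'\rightarrow\pi'\times\pi$ be the (non-zero) value at $0$ for this $n$. Put
\[
\dd(\pi,\pi')=d(\pi,\pi')+d(\pi',\pi).
\]
The following properties are well known.
\begin{enumerate}[label=(N\arabic*)]
\item \label{N1} $\NN_{\pi,\pi'}(s)$ is compatible with passing to subrepresentations and quotients of $\pi$ and of $\pi'$.
\item \label{N2} $\NN_{\pi_1\times\pi_2,\pi'}=(\NN_{\pi_1,\pi'}\times\id)(\id\times\NN_{\pi_2,\pi'})$ and
$\NN_{\pi',\pi_1\times\pi_2}=(\id\times\NN_{\pi',\pi_2})(\NN_{\pi',\pi_1}\times\id)$.
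\item \label{N3} $\NN_{\pi',\pi}(-s)\NN_{\pi,\pi'}(s)=\id$.
\item \label{N4} $\NN_{Z(\Delta),Z(\Delta')}(s)$ takes the normalized spherical vector to the normalized spherical vector.
Moreover, $d(\abs{\cdot}^i,\abs{\cdot}^{i+1})=1$ and $d(\abs{\cdot}^{i+1},\abs{\cdot}^i)=0$.
\end{enumerate}
Indeed, the first two are inherited from $M$, and they reduce the last two to the unramified principal series of $\GL_2(F)$, for which see \cite[\S3]{Cas}.

By \ref{N1} and \ref{N2}, any non-zero subquotient $\omega$ of $\pi_1\times\pi_2$ satisfies
\begin{equation} \label{eq: subadd}
d(\omega,\pi')\le d(\pi_1,\pi')+d(\pi_2,\pi'),\qquad d(\pi',\omega)\le d(\pi',\pi_1)+d(\pi',\pi_2).
\end{equation}
By \ref{N3} we have $\dd(\pi,\pi')\ge0$, and
\begin{equation} \label{eq: dich}
\rr_{\pi,\pi'}\text{ is an isomorphism if }\dd(\pi,\pi')=0,\qquad\rr_{\pi',\pi}\rr_{\pi,\pi'}=0\text{ if }\dd(\pi,\pi')>0.
\end{equation}
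In particular, $\dd(\pi,\pi')=0$ if $\pi\times\pi'$ is irreducible.

\begin{lemma}[{cf.\ \cite[\S4.1]{KKKO18}}] \label{lem: drop}
Let $\pi,\omega\in\Sub$, with $\pi$ $\square$-irreducible. Then every irreducible subquotient $\omega'$ of $\omega\times\pi$ satisfies
$\dd(\omega',\pi)\le\max(\dd(\omega,\pi)-1,0)$.
\end{lemma}

\begin{proof}
Since $\pi\times\pi$ is irreducible, $d(\pi,\pi)=0$ and $\rr_{\pi,\pi}$ is a scalar. Hence \eqref{eq: subadd} gives
\[
d(\omega',\pi)\le d(\omega,\pi)\quad\text{and}\quad d(\pi,\omega')\le d(\pi,\omega).
\]
By \ref{N2}, the value of $s^{d(\omega,\pi)}\NN_{\omega\times\pi,\pi}(s)$ at $0$ is a multiple of $\rr_{\omega,\pi}\times\id$,
so it vanishes on $(\Ker\rr_{\omega,\pi})\times\pi$.
By \ref{N1}, the first inequality is therefore strict if $\omega'$ occurs in $\Ker\rr_{\omega,\pi}$.
In the same way, using $\NN_{\pi,\pi\times\omega}$, the second is strict if $\omega'$ occurs in $\Ker\rr_{\pi,\omega}$.
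If $\dd(\omega,\pi)>0$, then $\rr_{\omega,\pi}$ maps $\omega\times\pi$ into $\Ker\rr_{\pi,\omega}$ by \eqref{eq: dich}, so $\omega'$ occurs in one of the two kernels.
\end{proof}

\subsection{}
Now treat $s$ as a formal variable. Let $\pi_s=\pi\otimes\C[[s]]$, with the action twisted by the $\C[[s]]^*$-valued character $\abs{\det}^s$.
For $n\ge d(\pi,\pi')$, Taylor expansion gives an equivariant $\C[[s]]$-linear map
\[
s^n\NN_{\pi,\pi'}:\pi_s\times\pi'\rightarrow\pi'\times\pi_s.
\]
By \ref{N3} it is injective, and its cokernel $K_n(\pi,\pi')$ is annihilated by $s^{n+d(\pi',\pi)}$.
Thus $K_n(\pi,\pi')$ is a complex representation of finite length, and it has a class in $\Gr$. We define
\[
\{\pi,\pi'\}=n\cl{\pi}\cl{\pi'}-\cl{K_n(\pi,\pi')}.
\]
This is independent of $n$, because $\cl{K_{n+1}}=\cl{K_n}+\cl{\pi\times\pi'}$.

\begin{proposition} \label{prop: bracket}
There is a bilinear map $\{\cdot,\cdot\}:\Gr\times\Gr\rightarrow\Gr$, which is a derivation in each variable,
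such that $\{\cl{\pi},\cl{\pi'}\}=\{\pi,\pi'\}$ for all $\pi,\pi'\in\Sub$. Moreover,
\begin{equation} \label{eq: commute}
\dd(\pi,\pi')=0\iff\{\pi,\pi'\}=n\cl{\pi}\cl{\pi'}\text{ for some integer }n\ge d(\pi,\pi').
\end{equation}
\end{proposition}

\begin{proof}
We treat the first variable; the second is handled in the same way. Take $n$ large.
If $0\rightarrow\pi_1\rightarrow\pi\rightarrow\pi_2\rightarrow0$ is exact, then by \ref{N1} and the snake lemma
$\cl{K_n(\pi,\pi')}=\cl{K_n(\pi_1,\pi')}+\cl{K_n(\pi_2,\pi')}$. So the bracket is additive and descends to $\Gr$.

By \ref{N2}, $s^{2n}\NN_{\pi_1\times\pi_2,\pi'}$ is the composition of two injective maps whose cokernels are
$(\pi_1)_s\times K_n(\pi_2,\pi')$ and $K_n(\pi_1,\pi')\times(\pi_2)_s$, the tensor products being taken over $\C[[s]]$.
Filtering $K_n(\pi_i,\pi')$ by the powers of $s$ we obtain
\[
\cl{K_{2n}(\pi_1\times\pi_2,\pi')}=\cl{\pi_1}\cl{K_n(\pi_2,\pi')}+\cl{K_n(\pi_1,\pi')}\cl{\pi_2},
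\]
which gives the Leibniz rule.

Finally, for $n\ge d(\pi,\pi')$ the equality in \eqref{eq: commute} says that $K_n(\pi,\pi')=0$.
By \ref{N3} this means that $n\le-d(\pi',\pi)$. Such an $n$ exists exactly when $\dd(\pi,\pi')=0$.
\end{proof}

\begin{lemma} \label{lem: segments}
The integer $d(Z(\Delta),Z(\Delta'))$ is $1$ if $\Delta\prec\Delta'$, and $0$ otherwise.
If $\Delta$ and $\Delta'$ are not linked, then $\{z_\Delta,z_{\Delta'}\}=0$. If $\Delta=[a,b]\prec\Delta'=[a',b']$, then
\[
\{z_\Delta,z_{\Delta'}\}=-\{z_{\Delta'},z_\Delta\}=z_{[a,b]}z_{[a',b']}-z_{[a,b']}z_{[a',b]}.
\]
\end{lemma}

\begin{proof}
We omit the letter $Z$ in the arguments of $d$, $\dd$, $\rr$ and $K_n$, and write $[i]=[i,i]$.
The spherical vector shows that $d(\Delta,\Delta')\ge0$ for all segments.
If they are not linked, then $\dd(\Delta,\Delta')=0$ by \ref{Z3}. Hence $d(\Delta,\Delta')=d(\Delta',\Delta)=0$ and $K_0(\Delta,\Delta')=0$.

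Let $\Delta\prec\Delta'$. The only $i\in\Delta$ for which $[i]$ is linked with $\Delta'$ is $a'-1$,
and the only $j\in\Delta'$ for which $[j]$ is linked with $[a'-1]$ is $a'$. By \eqref{eq: subadd}, the unlinked case and \ref{N4},
\[
d(\Delta,\Delta')\le d([a'-1],\Delta')\le d([a'-1],[a'])=1,
\]
and likewise $d(\Delta',\Delta)\le d([a'],[a'-1])=0$.
The two products of $Z(\Delta)$ and $Z(\Delta')$ have different socles, so $\dd(\Delta,\Delta')>0$ by \eqref{eq: dich}, and both bounds are attained.
Therefore $K_1(\Delta,\Delta')$ and $K_0(\Delta',\Delta)$ are annihilated by $s$, and they are the cokernels of $\rr_{\Delta,\Delta'}$ and $\rr_{\Delta',\Delta}$.
These two maps are neither zero nor bijective, so the image of each is the socle of its target.
By \ref{Z1} and \ref{Z3}, the classes of the cokernels are $z_{[a,b']}z_{[a',b]}$ and $z_\Delta z_{\Delta'}-z_{[a,b']}z_{[a',b]}$ respectively.
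\end{proof}

Combining Proposition \ref{prop: bracket} with Lemma \ref{lem: drop} we get a necessary condition for $\square$-irreducibility.

\begin{corollary} \label{cor: integral}
Let $\pi\in\Sub$ be $\square$-irreducible, and let $\Der_\pi$ be the derivation of $\Gr[1/\cl{\pi}]$ which extends $g\mapsto\{g,\cl{\pi}\}/\cl{\pi}$.
Then every element of $\Gr$ is a sum of eigenvectors of $\Der_\pi$ with integer eigenvalues.
\end{corollary}

\begin{proof}
If $\dd(\omega',\pi)=0$, then $\Der_\pi\cl{\omega'}\in\Z\cl{\omega'}$ by \eqref{eq: commute}. This applies in particular to $\omega'=\pi$.
Let $\omega\in\Sub$ be irreducible and $n=\dd(\omega,\pi)$.
By Lemma \ref{lem: drop}, applied $n$ times, $\cl{\omega}\cl{\pi}^n=\sum_i\cl{\omega_i}$ where $\dd(\omega_i,\pi)=0$ for all $i$.
Then $\cl{\omega}=\sum_i\cl{\omega_i}\cl{\pi}^{-n}$ is a decomposition of the required kind.
\end{proof}

\section{Forbidden patterns} \label{sec: comb}

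From now on $\m$ is regular. In this section all segments are segments of $\m$.

\subsection{}
A \emph{chain} is a sequence $\Gamma_0\succ\Gamma_1\succ\dots\succ\Gamma_n$. The two patterns in \eqref{c: pat} can be described as follows.
\begin{itemize}
\item \emph{Type $4231$}: a chain with $n\ge2$, and a segment $\Gamma$ which properly contains $\Gamma_1,\dots,\Gamma_{n-1}$ and satisfies $\Gamma_n\prec\Gamma\prec\Gamma_0$.
\item \emph{Type $3412$}: a chain with $n\ge1$, a segment $\Gamma\prec\Gamma_0$ which properly contains $\Gamma_1,\dots,\Gamma_n$,
and a segment $\Theta\succ\Gamma_n$ which properly contains $\Gamma_0,\dots,\Gamma_{n-1}$. (It follows that $\Gamma\prec\Theta$.)
\end{itemize}
Indeed, listed by decreasing right endpoints these segments are $\Gamma_0,\Gamma,\Gamma_1,\dots,\Gamma_n$ and $\Theta,\Gamma_0,\Gamma,\Gamma_1,\dots,\Gamma_n$,
and the conditions become \eqref{eq: 4231} and \eqref{eq: 3412} respectively.

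\begin{definition}
A \emph{cover} of a multisegment $\n$ is a pair $\Delta\prec\Delta'$ in $\n$ for which there is no $\Gamma$ in $\n$ with $\Delta\prec\Gamma\prec\Delta'$.
We call $\m$ \emph{sparse} if each of its non-zero sub-multisegments has fewer covers than segments.
\end{definition}

Covers were counted for a similar purpose in \cite[\S4]{LM18} and \cite{LS}; see also \cite{BMB}.

\begin{lemma} \label{lem: sparse}
If $\m$ is sparse, then it satisfies \eqref{c: pat}.
\end{lemma}

\begin{proof}
In either pattern the $n$ consecutive pairs of the chain are covers.
In type $4231$ so are $\Gamma_n\prec\Gamma$ and $\Gamma\prec\Gamma_0$.
In type $3412$ so are $\Gamma\prec\Gamma_0$, $\Gamma_n\prec\Theta$ and $\Gamma\prec\Theta$.
Thus a pattern has as many covers as segments.
\end{proof}

\subsection{}
Call a segment \emph{maximal} if it precedes no segment, and \emph{minimal} if no segment precedes it.

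\begin{definition}
A segment is \emph{simplicial} if it is maximal or minimal, and the segments linked with it are pairwise linked.
\end{definition}

The name is borrowed from chordal graphs. For permutations, the good corners of \cite{LS} are of this kind.

\begin{lemma} \label{lem: simplicial}
If $\m\ne0$ satisfies \eqref{c: pat}, then it has a simplicial segment.
\end{lemma}

\begin{proof}
We start with two remarks. Each has a mirror image, obtained by reversing $\prec$.
First, two segments which precede a common segment are either linked or nested.
Second, if $\Gamma_1\subsetneq\Gamma$ both precede $\Gamma_0$, then every chain $\Gamma_1\succ\Gamma_2\succ\cdots$ stays inside $\Gamma$.
Otherwise, its first member $\Gamma_n\not\subset\Gamma$ would satisfy
\[
\min\Gamma_n<\min\Gamma<\min\Gamma_{n-1}\le\max\Gamma_n+1\le\max\Gamma,
\]
so that $\Gamma_n\prec\Gamma$, and we would have a pattern of type $4231$.

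Assume that no segment is simplicial. Among the maximal segments, choose $\Delta$ with the smallest right endpoint.
By the first remark there are $\Gamma'\subsetneq\Gamma$ which both precede $\Delta$.
Descend along a chain from $\Gamma'$ to a minimal segment $\Sigma_0$. By the second remark, $\Sigma_0\subsetneq\Gamma$.
Since $\Sigma_0$ is not simplicial, it precedes two segments $\Sigma_1\subsetneq\Theta$.
Ascend along $\Sigma_1\prec\dots\prec\Sigma_m$ to a maximal segment. Again by the second remark, $\Sigma_1,\dots,\Sigma_m\subsetneq\Theta$.

By the choice of $\Delta$ we have $\max\Sigma_m\ge\max\Delta>\max\Gamma$. So there is a first $n\ge1$ with $\Sigma_n\not\subset\Gamma$,
and as above $\Gamma\prec\Sigma_n$. The chain $\Sigma_n\succ\dots\succ\Sigma_0$, together with $\Gamma$ and $\Theta$, is a pattern of type $3412$.
This is a contradiction.
\end{proof}

\section{The condition of Geiss--Leclerc--Schr\"oer} \label{sec: GLS}

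\subsection{}
Write $\Delta_i=[a_i,b_i]$. The matrix units $e_{ij}$ with $a_i\le a_j$ and $b_i\le b_j$ span an algebra, in which those with $a_j>b_i+1$ span an ideal.
Let $\Alg=\Alg_\m$ be the quotient. It has a basis consisting of the $e_{ii}$ and of the $e_{ij}$ with $\Delta_i\prec\Delta_j$.
The latter span the radical $J=J_\m$, and the covers of $\m$ give a basis of $J/J^2$.

Call $x\in J$ \emph{generic} if $[\Alg,x]=J$. Since $[\Alg,x]\subset J$ and $\dim\Alg/J=k$,
\begin{equation} \label{eq: cent}
\text{the centralizer of $x\in J$ has dimension $\ge k$, with equality exactly for generic $x$.}
\end{equation}

\begin{lemma}[{cf.\ \cite[\S II]{MW}}] \label{lem: generic}
Condition \eqref{c: GLS} holds if and only if $J$ has a generic element.
\end{lemma}

\begin{proof}
For $\epsilon=0,1$ let $E_\epsilon$ be the space of operators of degree $-\epsilon$ on $V_\m$ which commute with $A_\m$.
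The variety $\Comp_\m$ is the closure of a homogeneous vector bundle with fiber $E_1$ over the orbit of $A_\m$,
and $E_0$ is the Lie algebra of the stabilizer of $A_\m$. So \eqref{c: GLS} means that $[E_0,B]=E_1$ for some $B\in E_1$.

An element of $E_\epsilon$ is determined by the images of the vectors $v^j_{a_j}$. The image of $v^j_{a_j}$ can be any combination of the
$v^i_{a_j-\epsilon}$ with $a_i\le a_j-\epsilon\le b_i\le b_j-\epsilon$.
Let $\phi_\epsilon(e_{ij})$ send $v^j_n$ to $v^i_{n-\epsilon}$ for $n\in\Delta_j$, and the other basis vectors to $0$.
This defines a surjection $\phi_0:\Alg\rightarrow E_0$ (as $\m$ is regular) and a bijection $\phi_1:J\rightarrow E_1$.
Evaluating on the basis we find $[\phi_0(u),\phi_1(x)]=\phi_1([u,x])$, and the lemma follows.
\end{proof}

\subsection{}
The first step of the next proof is a special case of \cite[Theorem 1.1]{LS}, which is also proved by a deformation.

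\begin{proposition} \label{prop: GLSsparse}
If $\m$ satisfies \eqref{c: GLS}, then it is sparse.
\end{proposition}

\begin{proof}
Let $x\in J$ be generic and $\m=\n+\n'$ with $\n\ne0$. We first show that $J_\n$ has a generic element.
Let $e$ be the sum of the $e_{ii}$ over the segments of $\n'$. Then $e\Alg e=\Alg_{\n'}$ and $(1-e)\Alg(1-e)=\Alg_\n$.
By semicontinuity, there is $c\in\C^*$ such that the centralizer of $y=x+ce$ has dimension $\le k$.
The spectral idempotent $e'$ of $y$ for the eigenvalue $c$ is congruent to $e$ modulo $J$.
Hence $u=ee'+(1-e)(1-e')$ lies in $1+J$, and $ue'u^{-1}=e$. Thus $uyu^{-1}$ commutes with $e$, and so
\[
uyu^{-1}=x_1+x_2+ce,\qquad x_1\in J_\n,\ x_2\in J_{\n'}.
\]
Its centralizer contains the direct sum of the centralizers of $x_1$ in $\Alg_\n$ and of $x_2$ in $\Alg_{\n'}$.
By \eqref{eq: cent}, applied to $\n$ and $\n'$, the element $x_1$ is generic.

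Consequently $J_\n/J_\n^2$ is spanned by the elements $[e_{ii},x_1]$, one for each segment of $\n$.
Their sum is zero, so $\n$ has fewer covers than segments.
\end{proof}

\begin{proposition} \label{prop: patGLS}
If $\m$ satisfies \eqref{c: pat}, then it satisfies \eqref{c: GLS}.
\end{proposition}

\begin{proof}
We use induction on $k$, as is done for permutations in \cite{LS}. The case $k=0$ is trivial.
Let $\Delta_p$ be simplicial (Lemma \ref{lem: simplicial}) and $\m'=\m-\Delta_p$.
We assume that $\Delta_p$ is maximal; in the other case one interchanges left and right.
Let $\Delta_{i_1}\succ\dots\succ\Delta_{i_r}$ be the segments which precede $\Delta_p$.
Then $J=J_{\m'}\oplus U$, where $U$ has the basis $e_{i_1p},\dots,e_{i_rp}$.

The generic elements of $J_{\m'}$ form a non-empty open set, so one of them, say $x'$, has all its coordinates non-zero.
Put $x=x'+e_{i_1p}$ (or $x=x'$ if $r=0$). Since $e_{pp}J=0$,
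\[
[x,e_{pp}]=e_{i_1p}\quad\text{and}\quad[x,e_{i_jp}]=\sum_{l>j}x'_{i_li_j}e_{i_lp}\qquad(1\le j<r).
\]
These elements span $U$. Modulo $U$ we have $[x,\Alg_{\m'}]\equiv[x',\Alg_{\m'}]=J_{\m'}$. Hence $x$ is generic.
\end{proof}

\section{Smooth pairs} \label{sec: smooth}

\subsection{}
Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\C^k$ and $w_0$ the longest element of $S_k$.
The cell $C_\tau$ is the orbit, under the upper triangular matrices, of the flag $W^\tau$ whose $j$-th term is spanned by $\mathbf e_{\tau(1)},\dots,\mathbf e_{\tau(j)}$.
The closure of the orbit of $W^\tau$ under the lower triangular matrices is $X^\tau=w_0X_{w_0\tau}$. It contains $W^{\tau'}$ exactly when $\tau'\ge\tau$.
The first assertion below is \cite[Lemma 15]{LM14}, and the variety used in the proof is a partition variety in the sense of \cite{Ding}.

\begin{lemma} \label{lem: sigma0}
A permutation $\tau$ is admissible if and only if $\tau\ge\sigma_0$; in particular $\sigma_0\le\sigma$.
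The variety $X^{\sigma_0}$ is smooth, and there are at most $k-1$ permutations $\tau>\sigma_0$ of length $\ell(\sigma_0)+1$.
\end{lemma}

\begin{proof}
Let $U_j$ be the span of the $\mathbf e_i$ with $b_i+1<\alpha_j$. These subspaces increase with $j$ and are stable under the lower triangular matrices.
Let $Y$ be the variety of complete flags $W$ such that $U_j\subset W_{j-1}$ for all $j$.
Then $W^\tau\in Y$ if and only if $\tau$ is admissible. As $\sigma$ is admissible, $\dim U_j<j$.
A point of $Y$ is obtained by choosing, for $j=k,\dots,2$ in turn, a hyperplane $W_{j-1}/U_j$ in $W_j/U_j$.
So $Y$ is a tower of $k-1$ projective bundles. In particular it is smooth and irreducible, and hence $Y=X^{\tau_0}$ for some $\tau_0$.
Thus the admissible permutations are those $\ge\tau_0$.
Those of length $\ell(\tau_0)+1$ index the cells of codimension one in $Y$. Their number is the second Betti number of $Y$, which is at most $k-1$.

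It remains to see that $\tau_0=\sigma_0$. Admissibility means that $\tau^{-1}(i)\le x_i$ for all $i$, and we have $x_i\ge k+1-i$.
So the recursion in Theorem \ref{thm: main} yields the admissible $\tau$ for which $(\tau^{-1}(k),\dots,\tau^{-1}(1))$ is lexicographically largest.
This sequence decreases when $\tau$ goes up in the Bruhat order, whence $\sigma_0=\tau_0$.
\end{proof}

\subsection{}
The next proof combines two familiar devices: torus fixed points, as in \cite{BB}, and the palindromicity argument of Carrell--Peterson \cite{Car}.

\begin{proposition} \label{prop: smsparse}
If $\m$ satisfies \eqref{c: sm}, then it is sparse.
\end{proposition}

\begin{proof}
We first show that \eqref{c: smooth} passes from $\m$ to $\m'=\m-[\alpha_p,b_{\sigma(p)}]$, for any $p$.
Let $\sigma',\sigma'_0\in S_{k-1}$ be the permutations attached to $\m'$.
For $\tau\in S_{k-1}$ let $\hat\tau\in S_k$ have the value $\sigma(p)$ at $p$, and its other values in the same relative order as those of $\tau$.
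Then $\widehat{\sigma'}=\sigma$, and $\hat\tau$ is admissible for $\m$ if $\tau$ is admissible for $\m'$.
By the rank criterion for the Bruhat order, $\tau\le\sigma'$ if and only if $\hat\tau\le\sigma$.

Let $\C^*$ act on the flags in $\C^k$ by scaling $\mathbf e_{\sigma(p)}$.
The component of the fixed locus through $W^\sigma$ is the flag variety of the span of the other basis vectors, and its cell $C_\tau$ lies in $C_{\hat\tau}$.
So this component meets $X_\sigma$ in $X_{\sigma'}$.
The singular locus of $X_\sigma$ is a closed union of cells, and $\widehat{\sigma'_0}\in[\sigma_0,\sigma]$ by Lemma \ref{lem: sigma0}.
Hence $X_\sigma$ is smooth along $C_{\widehat{\sigma'_0}}$.
The fixed locus of a torus in a smooth variety is smooth \cite{Ive}, so $X_{\sigma'}$ is smooth along $C_{\sigma'_0}$.

It is now enough to prove that $\m$ itself has at most $k-1$ covers. The $R$-polynomials of \cite[\S2]{KL79} satisfy
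\[
\sum_{v\in[u,w]}R_{u,v}(q)P_{v,w}(q)=q^{\ell(w)-\ell(u)}P_{u,w}(q^{-1}),\qquad R_{u,v}=R_{w_0v,w_0u}.
\]
Apply this with $w=\sigma$, using \eqref{c: KL}, and with $w=w_0\sigma_0$, using the smoothness of $X^{\sigma_0}$. For $\tau\in[\sigma_0,\sigma]$ we get
\[
\sum_{v\in[\tau,\sigma]}R_{\tau,v}=q^{\ell(\sigma)-\ell(\tau)},\qquad\sum_{u\in[\sigma_0,\tau]}R_{u,\tau}=q^{\ell(\tau)-\ell(\sigma_0)}.
\]
The two left-hand sides have the same sum over $\tau\in[\sigma_0,\sigma]$.
Comparing the coefficients of $q$ and using Lemma \ref{lem: sigma0}, we see that $[\sigma_0,\sigma]$ has at most $k-1$ elements of length $\ell(\sigma)-1$.

Each cover $[\alpha_i,b_{\sigma(i)}]\prec[\alpha_j,b_{\sigma(j)}]$ gives a different such element, namely $\sigma\cdot(i\ j)$.
Indeed, this permutation is admissible, we have $i<j$ and $\sigma(i)>\sigma(j)$, and an index $l$ with $i<l<j$ and $\sigma(i)>\sigma(l)>\sigma(j)$
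would give $[\alpha_i,b_{\sigma(i)}]\prec[\alpha_l,b_{\sigma(l)}]\prec[\alpha_j,b_{\sigma(j)}]$.
\end{proof}

\section{Proof of $\square$-irreducibility} \label{sec: suff}

By Lemma \ref{lem: simplicial} and induction on $k$, the implication \eqref{c: pat}$\implies$\eqref{c: sq} follows from the next proposition.
The commutation relation in its proof is a special case of the results of \cite{LM16}, and the last step is a variant of \cite[Lemma 2.10]{LM18}.
We prove both directly.

\begin{proposition} \label{prop: suff}
Let $\Delta$ be a simplicial segment of $\m$. If $\pi'=Z(\m-\Delta)$ is $\square$-irreducible, then so is $\pi=Z(\m)$.
\end{proposition}

\begin{proof}
Passing to contragredients if necessary, we may assume that $\Delta$ is maximal.
Let $\lad=[a'_1,b'_1]+\dots+[a'_r,b'_r]$ consist of $\Delta=[a'_1,b'_1]$ and the segments which precede it, in decreasing order.
Put $z_{ij}=z_{[a'_i,b'_j]}$. The permutation attached to $\lad$ is the longest element of $S_r$, and all permutations are admissible.
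So \eqref{eq: KL} says that $\cl{Z(\lad)}=\det(z_{ij})$. By Lemma \ref{lem: segments},
\[
\{z_{ij},z_{11}\}=z_{ij}z_{11}-z_{i1}z_{1j}
\]
for all $i,j$, both sides being zero if $i=1$ or $j=1$. If $c_{ij}$ is the cofactor of $z_{ij}$, then the Leibniz rule and Laplace expansion give
\[
\{Z(\lad),Z(\Delta)\}=\sum_{i,j}c_{ij}(z_{ij}z_{11}-z_{i1}z_{1j})=(r-1)\cl{Z(\lad)}z_{11}.
\]
Also $d(Z(\lad),Z(\Delta))\le r-1$, by \eqref{eq: subadd} and Lemma \ref{lem: segments}.
Hence $\dd(Z(\lad),Z(\Delta))=0$ by \eqref{eq: commute}.
Now $\pi$ is a subquotient of $Z(\lad)\times\zeta(\m-\lad)$, and no segment of $\m-\lad$ is linked with $\Delta$.
By \eqref{eq: subadd} we get $\dd(\pi,Z(\Delta))=0$, so that $\pi\times Z(\Delta)\simeq Z(\Delta)\times\pi$.

Since $\Delta$ is maximal, $Z(\Delta)\times\pi'$ is a subrepresentation of $\zeta(\m)$, and therefore contains $\pi$.
By assumption and \ref{Z1}, $\pi'\times\pi'\simeq Z(2\m-2\Delta)$. Thus
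\[
\pi\times\pi\hookrightarrow\pi\times Z(\Delta)\times\pi'\simeq Z(\Delta)\times\pi\times\pi'
\hookrightarrow Z(\Delta)\times Z(\Delta)\times\pi'\times\pi'\hookrightarrow\zeta(2\m).
\]
So the socle of $\pi\times\pi$ is $Z(2\m)$, and it has multiplicity one.
By \ref{Z4} there is also a surjection $\pi\times\pi\rightarrow Z(2\m)$. Its kernel cannot contain the socle, and so it is zero.
\end{proof}

\section{End of proof of Theorem \ref{thm: main}} \label{sec: end}

It remains to extract information on Kazhdan--Lusztig polynomials from Corollary \ref{cor: integral}.

\begin{proposition} \label{prop: divides}
Suppose that $\pi=Z(\m)$ is $\square$-irreducible. If $t$ is a transposition and $\sigma_0\le\tau<\tau t\le\sigma$,
then $P_{\tau,\sigma}(1)$ divides $P_{\tau t,\sigma}(1)$.
\end{proposition}

\begin{proof}
Put $\Delta_{ij}=[\alpha_i,b_{\tau(j)}]$ and write $t=(u\ v)$ with $u<v$.
Since $\tau(u)<\tau(v)$ and $\tau$ is admissible, we have $\alpha_u<\alpha_v\le b_{\tau(v)}+1\le b_{\tau(u)}$. In other words, $\Delta_{uv}\prec\Delta_{vu}$.

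We first give the empty segments variables of their own, in order to have a convenient grading.
Let $\Pol$ be the polynomial ring over $\Q$ in variables $y_{ij}$, one for each pair with $\alpha_i\le b_{\tau(j)}+1$.
Grade it by $\deg y_{ij}=(\mathbf e_i,\mathbf e_j)\in\Z^k\times\Z^k$. Define a biderivation of $\Pol$ by
\begin{equation} \label{eq: lift}
\{y_{ij},y_{lm}\}=-\{y_{lm},y_{ij}\}=y_{ij}y_{lm}-y_{im}y_{lj}\qquad\text{if }\Delta_{ij}\prec\Delta_{lm},
\end{equation}
all other brackets of variables being zero. It respects the grading. Let
\[
f=\sum_{w:\ \tau w\in[\sigma_0,\sigma]}\gamma_w\prod_{i=1}^ky_{i,w(i)},\qquad\gamma_w=\sgn(\sigma\tau w)P_{\tau w,\sigma}(1),
\]
and let $\Der$ be the derivation of $\Pol[1/f]$ which extends $g\mapsto\{g,f\}/f$. Since $f$ is homogeneous, $\Der$ preserves degrees.

The substitution $y_{ij}\mapsto z_{\Delta_{ij}}$ respects the brackets by Lemma \ref{lem: segments}, and takes $f$ to $\cl{\pi}$ by \eqref{eq: KL}.
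Hence it intertwines $\Der$ and $\Der_\pi$.
For each $i$ it sends at most one of the $y_{ij}$ to $1$, and it sends all remaining variables to distinct indeterminates.
So it is injective on each homogeneous component of $\Pol$, and therefore of $\Pol[1/f]$. By Corollary \ref{cor: integral} we conclude that
\begin{equation} \label{eq: roots}
Q(\Der)y_{uv}=0\text{ for some non-zero polynomial $Q$ all of whose roots are integers.}
\end{equation}

Next we linearize. Let $I\subset\Pol[1/f]$ be the ideal generated by the off-diagonal variables other than $y_{uv}$.
Write $\equiv$ for congruence modulo $I$ and put $y=y_{11}\cdots y_{kk}$. Then $f\equiv\gamma_1y$ with $\gamma_1\ne0$, so that
\[
\Pol[1/f]/I=\Q[y_{11}^{\pm1},\dots,y_{kk}^{\pm1},y_{uv}].
\]
For any monomial in this quotient, the difference between the two components of its degree is a non-negative multiple of $\mathbf e_u-\mathbf e_v$.
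So the quotient vanishes in the degree of each generator of $I$. It follows that $\Der(I)\subset I$.

Among the partial derivatives of $f$, the only ones which are non-zero modulo $I$ are
\[
\frac{\partial f}{\partial y_{ll}}\equiv\gamma_1\frac{y}{y_{ll}}\quad(1\le l\le k)\qquad\text{and}\qquad
\frac{\partial f}{\partial y_{vu}}\equiv\gamma_t\frac{y\,y_{uv}}{y_{uu}y_{vv}},
\]
because a permutation $w\ne1$ involves at least two off-diagonal variables. By \eqref{eq: lift},
\[
\{y_{uv},y_{ll}\}\equiv n_ly_{uv}y_{ll}\quad\text{with }n_l\in\{0,\pm1\},\qquad\{y_{uv},y_{vu}\}\equiv-y_{uu}y_{vv}.
\]
The Leibniz rule now gives $\Der y_{uv}\equiv\lambda y_{uv}$, where
\[
\lambda=\sum_ln_l-\frac{\gamma_t}{\gamma_1}=\sum_ln_l+\frac{P_{\tau t,\sigma}(1)}{P_{\tau,\sigma}(1)}.
\]
Since $I$ is $\Der$-stable and does not contain $y_{uv}$, \eqref{eq: roots} implies that $Q(\lambda)=0$. Thus $\lambda$ is an integer.
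\end{proof}

\begin{example}
For Leclerc's multisegment $[4,5]+[2,4]+[3,3]+[1,2]$ we have $\sigma=4231$ and $\sigma_0=1243$.
Take $\tau=2143$ and $\tau t=2341$. Then $P_{\tau,\sigma}=1+q$ and $P_{\tau t,\sigma}=1$, so $\lambda\in\frac12+\Z$ and $Z(\m)$ is not $\square$-irreducible.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume \eqref{c: sq}. For every $\tau\in[\sigma_0,\sigma]$ other than $\sigma$ there is a transposition $t$ with $\tau<\tau t\le\sigma$.
Since $P_{\sigma,\sigma}=1$, Proposition \ref{prop: divides} and descending induction give $P_{\tau,\sigma}(1)=1$, and hence $P_{\tau,\sigma}=1$,
for all $\tau\in[\sigma_0,\sigma]$. This is \eqref{c: KL}.
Together with Proposition \ref{prop: smsparse}, Lemma \ref{lem: sparse} and \S\ref{sec: suff}, we obtain
\[
\eqref{c: sq}\implies\eqref{c: sm}\implies\m\text{ is sparse}\implies\eqref{c: pat}\implies\eqref{c: sq}.
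\]
By Propositions \ref{prop: patGLS} and \ref{prop: GLSsparse}, \eqref{c: pat} implies \eqref{c: GLS}, which in turn implies that $\m$ is sparse.
Lemma \ref{lem: sigma0} gives $\sigma_0\le\sigma$, and with \eqref{eq: KL} it gives \eqref{c: KL}$\iff$\eqref{c: det}.
Finally, \eqref{c: sq}$\iff$\eqref{c: real} was explained in \S\ref{sec: transfer}.
\end{proof}

\end{document}
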